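\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\uE}{\underline{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ps}[1]{\left\langle #1\right\rangle}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Existence of no-pair molecules]{Existence of neutral molecules\\ in no-pair Dirac theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider neutral molecules whose electrons are described by the Dirac operator restricted to a positive spectral subspace. We prove that the energy has a minimum with respect to the electronic state and the positions of the nuclei, strictly below all dissociation thresholds. For the Brown-Ravenhall model this covers, at the physical value of the fine structure constant $\alpha$, every molecule with nuclear charges at most $87$. In the Furry picture we need the total coupling $\alpha Z$ to stay below $2/(\pi/2+2/\pi)$ and $\alpha$ to be small, uniformly in the molecule. The two models bind for different reasons. In the first one, neutral fragments at distance $R$ have a van der Waals attraction at least of order $R^{-6}$. In the second one they attract at least like $R^{-4}$, with an explicit coefficient.
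\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

That neutral atoms form molecules is the most basic fact of chemistry, and not every model of matter reproduces it. In Thomas-Fermi theory all molecules fall apart~\cite{Teller}. For the Schr\"odinger equation, Lieb and Thirring~\cite{LT} showed that two suitably oriented neutral systems at a large distance $R$ always lower their energy by at least $c/R^6$. It follows that every neutral molecule has an optimal geometry, see also~\cite{Lewin}. The precise van der Waals law was derived in~\cite{MS,AS}. Results of this kind have been extended to the scalar kinetic energy $\sqrt{1-\Delta}$ in~\cite{BHHV,AOZ}.

Molecules containing heavy elements require the Dirac operator. Its many-body version is unbounded from below, and the standard remedy is to confine each electron to a positive spectral subspace~\cite{BR,Sucher}. The resulting \emph{no-pair models} are the basis of relativistic quantum chemistry~\cite{RW}. The two classical choices for the projection are
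\begin{equation}\label{eq:pictures}
\boxed{\1_{(0,\infty)}(D_0)\qquad\text{and}\qquad \1_{(0,\infty)}\Big(D_0-\mu\ast\frac1{|x|}\Big),}
\end{equation}
where $D_0$ is the free Dirac operator and $\mu$ is the nuclear charge distribution. The first is called the \emph{free picture}, or Brown-Ravenhall model, and the second the \emph{Furry picture}. Stability was studied in~\cite{EPS,Tix,HS}. The essential spectrum, the existence of eigenvalues and the decay of eigenfunctions are treated in~\cite{MV,Morozov,MaSt}. These spectral results concern nuclei held at given positions. Whether the nuclei stay together once they are released has, to our knowledge, remained open in both pictures.

In this paper we show that they do. In the free picture our only assumption is that the model is stable, with an arbitrarily small margin. The attraction is obtained there by the method of Lieb and Thirring. This method is not sufficient in the Furry picture. The second projection in~\eqref{eq:pictures} depends on the \emph{unscreened} field of distant nuclei, which is of order $R^{-2}$. This produces an energy of order $R^{-4}$, much larger than the van der Waals term, and everything depends on its sign. We prove that for small $\alpha$ it is attractive, even when the inner electrons are strongly relativistic. In particular, the $R^{-6}$ law is false in the Furry picture.

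The next section contains the definitions and the existence theorem, and Section~\ref{sec:attraction} the estimates on the attraction. All the proofs are gathered in Sections~\ref{sec:projections}--\ref{sec:proof_existence}.

\section{Existence of no-pair molecules}\label{sec:existence}

\subsection{Notation}
The electron mass, the speed of light and $\hbar$ are set equal to one. On $L^2=L^2(\R^3,\C^4)$ we let $D_0=\ba\cdot p+\beta$, with $p=-i\nabla$ and the usual Dirac matrices. The norm of $H^s$ is $\|\psi\|_s=\||D_0|^s\psi\|$. We often use the inequalities of Kato and Hardy, $|x|^{-1}\leq\frac\pi2|p|$ and $|x|^{-2}\leq4|p|^2$.

A \emph{configuration} of nuclei with positive integer charges $\bZ=(Z_1,\dots,Z_M)$ is a measure $\mu=\alpha\sum_mZ_m\delta_{R_m}$ with distinct points $R_m$. Here $\alpha>0$ is the fine structure constant. We write $Z=\sum_mZ_m$ and
$$V_\mu=\mu\ast\frac1{|x|},\qquad D_\mu=D_0-V_\mu,\qquad U_\mu=\sum_{m<m'}\frac{\alpha Z_mZ_{m'}}{|R_m-R_{m'}|}.$$
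With $P_0=\1_{(0,\infty)}(D_0)$, Tix's inequality~\cite{Tix} reads
\begin{equation}\label{eq:Tix}
\nu_c\,P_0\frac1{|x|}P_0\leq P_0|D_0|,\qquad \nu_c:=\frac{2}{\pi/2+2/\pi}\simeq0.906.
\end{equation}
We need the following result of Esteban, Lewin and S\'er\'e~\cite[Thms.~1 and~4]{ELS}. For any measure $\mu\geq0$ of mass less than $\nu_c$, the operator $D_\mu$ has a unique self-adjoint extension with domain in $H^{1/2}$, and
\begin{equation}\label{eq:gap}
\operatorname{Sp}(D_\mu)\cap(-1,0)=\emptyset.
\end{equation}
Its domain is then $\{\psi\in H^{1/2}:D_\mu\psi\in L^2\}$, since $D_\mu$ is symmetric on this space. We set $P_\mu=\1_{(0,\infty)}(D_\mu)$ and
$$\Lambda_\mu=P_0\ \text{ in the free picture},\qquad\Lambda_\mu=P_\mu\ \text{ in the Furry picture}.$$

The Hamiltonian of $N$ electrons is
$$\boxed{H_{N,\mu}=\sum_{j=1}^N(D_\mu-1)_j+W+U_\mu,\qquad W=\sum_{j<k}w_{jk},\qquad w_{jk}=\frac{\alpha}{|x_j-x_k|}.}$$
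We regard it as a bounded form on $\cQ_N=H^{1/2}(\R^{3N},(\C^4)^{\otimes N})$, with the norm $\|\Psi\|_{1/2}^2=\langle\Psi,\sum_j|D_0|_j\Psi\rangle$. A vector $\Psi\in\cQ_N$ is \emph{admissible} if it is antisymmetric and $\Lambda_\mu^{\otimes N}\Psi=\Psi$. It is \emph{localized} if $e^{a\sum_j|x_j|}\Psi\in\cQ_N$ for some $a>0$. The energies with fixed and with optimized nuclei are
$$E(N,\mu)=\inf_{\substack{\Psi\text{ admissible}\\\|\Psi\|=1}}\ps{\Psi,H_{N,\mu}\Psi},\qquad I(N,\bZ)=\inf_{R_1,\dots,R_M}E(N,\mu),$$
with $E(0,\mu)=U_\mu$. Translations and rotations act unitarily on spinors (the latter through $SU(2)$) and commute with $D_0$. Thus $E(N,\mu)$ is invariant under rigid motions of $\mu$.

\subsection{Optimal geometry}
We say that the molecule is \emph{strictly stable} if there is $c>0$ such that
\begin{equation}\label{eq:stable}
\ps{\Psi,(H_{N,\mu}+N)\Psi}\geq c\|\Psi\|_{1/2}^2
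\end{equation}
for every configuration $\mu$ of some or all of its nuclei, every $1\leq N\leq Z$ and every admissible $\Psi$. This rules out the collapse of the system to a point. In the free picture it holds if
\begin{equation}\label{eq:BR}
\alpha Z<\nu_c,\qquad\text{or if}\qquad\alpha<\frac1{94}\ \text{ and }\ \alpha\max_mZ_m<\frac2\pi.
\end{equation}
The first case is immediate from~\eqref{eq:Tix}. For the second we recall the theorem of Lieb and Yau~\cite[Thm.~2]{LY}: if $q\alpha\leq1/47$ and $\alpha\max_m Z_m\leq2/\pi$, then $\sum_j(|p|-V_\mu)_j+W+U_\mu$ is non-negative on all states whose spin-summed one-particle density matrix is at most $q$. Admissible states have $q=2$, because the $4\times4$ matrix $P_0(p)$ has trace $2$, see~\cite{HS}. Using the theorem with a slightly larger $\alpha$ gives~\eqref{eq:stable}. In the Furry picture, \eqref{eq:stable} holds when $\alpha Z<\nu_c$, by Lemma~\ref{lem:projections} below.

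\begin{thm}[Existence of neutral molecules]\label{thm:existence}
Let $M\geq2$. Assume one of the following:
\begin{itemize}
\item[(a)] we are in the free picture and the molecule is strictly stable, for instance~\eqref{eq:BR} holds;
\item[(b)] we are in the Furry picture, $\alpha Z\leq\nu<\nu_c$ and $\alpha\leq\alpha_0(\nu)$, where $\alpha_0(\nu)>0$ is a constant depending only on $\nu$.
\end{itemize}
Then there are a configuration $\mu$ and a normalized, admissible and localized $\Psi$ such that
$$I(Z,\bZ)=E(Z,\mu)=\ps{\Psi,H_{Z,\mu}\Psi}.$$
Along any minimizing sequence, the distances between the nuclei are bounded from above and away from zero. Moreover,
\begin{equation}\label{eq:binding}
I(Z,\bZ)<\sum_{r=1}^\ell I(N_r,\bZ_r)
\end{equation}
for every partition of the nuclei into $\ell\geq2$ non-empty groups $\bZ_1,\dots,\bZ_\ell$ and all integers $N_r\geq0$ with $\sum_rN_r\leq Z$.
\end{thm}

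Theorem~\ref{thm:existence} is proved in Section~\ref{sec:proof_existence}. For $\alpha\simeq1/137$, case (a) includes all molecules with $\max_m Z_m\leq87$, whatever their size, and all those with $Z\leq124$. Case (b) is not a non-relativistic limit, since $Z$ can be as large as $\nu/\alpha$.

\section{Attraction between neutral fragments}\label{sec:attraction}

Let $\mu_1,\mu_2$ be two configurations, of total nuclear charges $z_1,z_2\geq1$, and let $Z=z_1+z_2$. Fix a unit vector $e$. For $R$ large and two rotations $g=(g_1,g_2)$, we form the configuration
$$\mu^{R,g}=g_1\mu_1+(g_2\mu_2)(\cdot-Re)$$
and define the interaction energy of the two neutral fragments by
$$\Delta(R)=\inf_gE(Z,\mu^{R,g})-E(z_1,\mu_1)-E(z_2,\mu_2).$$
For two atoms centered at the origin, the rotations play no role.

\begin{thm}[Attraction in the free picture]\label{thm:free}
In the free picture, assume that the molecule formed by all the nuclei is strictly stable. Then there is $c>0$ such that, for $R$ large enough,
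$$\Delta(R)\leq-\frac c{R^6}.$$
\end{thm}

\begin{thm}[Attraction in the Furry picture]\label{thm:Furry}
Let $0<\nu<\nu_c$ and $0<\eps<1$. There is $\alpha_0(\nu,\eps)>0$ such that, in the Furry picture, if $\alpha\leq\alpha_0(\nu,\eps)$ and $\alpha Z\leq\nu$, then for $R$ large enough
$$\boxed{\Delta(R)\leq-(1-\eps)\frac{\alpha^2z_1z_2(z_1+z_2)}{8R^4}.}$$
\end{thm}

Both theorems are proved in Section~\ref{sec:proof_attraction}. The coefficient in Theorem~\ref{thm:Furry} has a simple interpretation. The nuclei of the second fragment create a field $F=\alpha z_2/R^2$ on the first one. The electrons of the second fragment cancel this field in the Hamiltonian, but not in the projection. A slow electron of the first fragment is thereby forced to take a component of size $F/4$ in the negative continuum, at an energy lower by $2$. It gains $F^2/8$. The force is therefore a feature of the model, and should not be expected in real molecules.

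We do not prove matching lower bounds on $\Delta(R)$. Our constant $\alpha_0$ is not explicit, so that the physical value of $\alpha$ is not covered in the Furry picture. Its smallness only serves to control the coefficient of $R^{-4}$, and we expect that it is not needed for binding.

\begin{conjecture}
The conclusions of Theorem~\ref{thm:existence} hold in the Furry picture whenever $\alpha Z<\nu_c$.
\end{conjecture}

\section{Estimates on the spectral projections}\label{sec:projections}

In this section $\nu<\nu_c$ is fixed, all measures are non-negative with mass at most $\nu$, and all constants depend only on $\nu$. Commutator estimates close to those of Lemma~\ref{lem:projections} appear in~\cite{MaSt}. What matters for us is their uniformity in $\mu$.

\begin{lemma}[Resolvent bounds]\label{lem:resolvent}
There are $0<\theta<1/2$ and $\kappa>0$ such that the following holds for all $\eta\in\R$. The operator $(D_\mu+i\eta)^{-1}$ is bounded by $C$ from $H^{s-1/2}$ to $H^{s+1/2}$, for $s=0$ and $s=\theta$. If $B$ is an operator on $L^2$ with $\|B\|\leq\kappa$, then $G=(D_\mu+B+i\eta)^{-1}$ satisfies
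\begin{equation}\label{eq:resolvent}
(1+|\eta|)\|Gf\|+(1+|\eta|)^{1/2}\|Gf\|_{1/2}+\|Gf\|_{1/2+\theta}\leq C\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in H^{1/2}$, $\psi_+=P_0\psi$ and $\psi_-=\psi-\psi_+$. By~\eqref{eq:Tix} and translation invariance,
\begin{align}
\Re\ps{\psi_+-\psi_-,(D_\mu+i\eta)\psi}&=\|\psi\|_{1/2}^2-\ps{\psi_+,V_\mu\psi_+}+\ps{\psi_-,V_\mu\psi_-}\nonumber\\
&\geq(1-\nu/\nu_c)\|\psi\|_{1/2}^2.\label{eq:LM}
\end{align}
The Lax-Milgram theorem gives the case $s=0$. Next we use an extrapolation argument of \v{S}ne\u{\i}berg type~\cite{Sneiberg}. By Hardy's inequality and the three lines theorem, $Y(z)=|D_0|^{z-1/2}V_\mu|D_0|^{-z-1/2}$ is analytic and bounded by $2\nu$ for $|\Re z|<1/2$. Hence $\|Y(\theta)-Y(0)\|\leq C\theta$. For $\theta$ small, $(D_0+i\eta)|D_0|^{-1}-Y(\theta)$ therefore has a uniformly bounded inverse. This is the case $s=\theta$.

When $B=0$, the first term in~\eqref{eq:resolvent} is controlled by self-adjointness and the bound on $D_\mu^{-1}$. The second is then controlled by~\eqref{eq:LM} with $\psi=Gf$, and the third by the case $s=\theta$. A Neumann series gives the result for small $B$.
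\end{proof}

We represent the projections by the strong principal value
\begin{equation}\label{eq:Cauchy}
P_\mu=\frac12+\frac1{2\pi}\int_\R(D_\mu+i\eta)^{-1}\,d\eta.
\end{equation}

\begin{lemma}[Positive spectral projections]\label{lem:projections}
\
\begin{itemize}
\item[(i)] $P_\mu$ is bounded by $C$ on $H^{1/2}$, where it depends strongly continuously on the positions of the nuclei. For $\psi\in P_\mu H^{1/2}$ we have $\ps{\psi,D_\mu\psi}\geq c\|\psi\|_{1/2}^2$.
\item[(ii)] If $\varphi$ is real and $\|\nabla\varphi\|_\infty\leq\kappa$, then
$$\|e^\varphi P_\mu e^{-\varphi}-P_\mu\|_{L^2\to H^{1/2}}\leq C\|\nabla\varphi\|_\infty.$$
\item[(iii)] If $\chi$ is bounded and Lipschitz, then
$$\|P_{\mu'}\chi-\chi P_\mu\|_{L^2\to H^{1/2}}\leq C\|\nabla\chi\|_\infty+C\|\chi(V_\mu-V_{\mu'})\|_\infty.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $G=(D_\mu+i\eta)^{-1}$ and $G_0=(D_0+i\eta)^{-1}$. Then $G-G_0=G_0TG_0$, where $T=V_\mu+V_\mu GV_\mu$ is uniformly bounded from $H^{\theta+1/2}$ to $H^{\theta-1/2}$. In Fourier variables we find
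$$\int_\R|\eta|^{1-2\theta}\|G_0f\|^2_{1/2+\theta}\,d\eta=C\|f\|_{1/2}^2,\qquad\int_\R|\eta|^{2\theta-1}\|G_0^*h\|^2_{1/2-\theta}\,d\eta=C\|h\|_{-1/2}^2.$$
By duality and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:P-P0}
\|(P_\mu-P_0)f\|_{1/2}^2\leq C\int_\R|\eta|^{1-2\theta}\|TG_0f\|_{\theta-1/2}^2\,d\eta\leq C\|f\|_{1/2}^2.
\end{equation}
Translations are strongly continuous on every $H^s$. Hence $V_\mu$, $G$ and $T$ are strongly continuous in the positions of the nuclei, between the above spaces. The continuity of $P_\mu$ follows by writing~\eqref{eq:P-P0} for a difference and using dominated convergence.

The domain of $D_\mu$ is dense in $H^{1/2}$, since $D_\mu:H^{1/2}\to H^{-1/2}$ is an isomorphism. Therefore the form of $D_\mu$ on $H^{1/2}$ is block diagonal with respect to $P_\mu$, and non-negative on $P_\mu H^{1/2}$. For $\psi$ in this space and $\phi\in H^{1/2}$ we obtain
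$$|\ps{\phi,D_\mu\psi}|=|\ps{P_\mu\phi,D_\mu\psi}|\leq C\|\phi\|_{1/2}\ps{\psi,D_\mu\psi}^{1/2}.$$
Since $\|\psi\|_{1/2}\leq C\|D_\mu\psi\|_{-1/2}$, this completes the proof of (i).

For (ii) we may assume that $\varphi$ is bounded, by truncation. Then $e^\varphi D_\mu e^{-\varphi}=D_\mu+B$ with $B=i\ba\cdot\nabla\varphi$. The difference of the two resolvents is $-(D_\mu+B+i\eta)^{-1}BG$, whose norm from $L^2$ to $H^{1/2}$ is at most $C\|B\|(1+|\eta|)^{-3/2}$. We integrate over $\eta$. For (iii) we argue in the same way with
\begin{equation}\label{eq:intertwine}
G'\chi-\chi G=G'\big(i\ba\cdot\nabla\chi-\chi(V_\mu-V_{\mu'})\big)G,\qquad G'=(D_{\mu'}+i\eta)^{-1}.
\end{equation}
\end{proof}

The next lemma describes the response of $P_\mu$ to a slowly varying potential $v$. The point is that the bounds involve only the field $\nabla v$.

\begin{lemma}[Polarization of the projection]\label{lem:polarization}
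Let $v$ be real, with $\|v\|_\infty+\|\nabla v\|_\infty$ small enough, and let $P^v=\1_{(0,\infty)}(D_\mu-v)$. There is an operator $J=1+K+S$ which maps $P_\mu L^2$ isometrically into $P^vL^2$, where
\begin{equation}\label{eq:K}
K=\frac1{2\pi}\int_\R(D_\mu+i\eta)^{-1}\,b\,(D_\mu+i\eta)^{-2}\,d\eta,\qquad b=i\ba\cdot\nabla v.
\end{equation}
We have $P_\mu KP_\mu=0$ and
$$\|K\|_{L^2\to H^{1/2+\theta}}\leq C\|\nabla v\|_\infty,\qquad\|S\|_{L^2\to H^{1/2}}\leq C\|\nabla v\|_\infty^2.$$
The same bounds hold for $e^\varphi Ke^{-\varphi}$ and $e^\varphi Se^{-\varphi}$ when $\|\nabla\varphi\|_\infty\leq\kappa/2$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $G=(D_\mu-tv+i\eta)^{-1}$. We have $[G,v]=GbG$ and $G^2=i\partial_\eta G$, hence
$$\partial_tG=GvG=iv\,\partial_\eta G+GbG^2.$$
The first term has integral zero in $\eta$, so that $\partial_tP^{tv}=(2\pi)^{-1}\int GbG^2\,d\eta$. We differentiate once more and move $v$, which commutes with $b$, to the left. This shows that $\partial_t(GbG^2)$ equals $iv\,\partial_\eta(GbG^2)$ plus six terms. Each of them is a product of five factors $G$ and two factors $b$, beginning with $G$. The total derivative again disappears after integration. By~\eqref{eq:resolvent}, $K$ satisfies the stated bound and $Q:=P^v-P_\mu$ obeys
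$$\|Q-K\|_{L^2\to H^{1/2}}\leq C\|\nabla v\|_\infty^2.$$
Differentiating $(P^{tv})^2=P^{tv}$ at $t=0$ gives $P_\mu KP_\mu=0$.

As in~\cite[Sec.~I.4.6]{Kato}, $Q^2$ commutes with both projections, and we have $P^vP_\mu=(1+Q)P_\mu$ and $P_\mu P^vP_\mu=(1-Q^2)P_\mu$. Thus $J=(1+Q)(1-Q^2)^{-1/2}$ has the required mapping property. Expanding the square root gives the bound on $S$. Conjugation by $e^\varphi$ only adds $i\ba\cdot\nabla\varphi$ inside each resolvent, which is allowed in~\eqref{eq:resolvent}.
\end{proof}

\section{Molecules with fixed nuclei}\label{sec:fixed}

From now on we assume~\eqref{eq:stable}, and $\alpha Z\leq\nu<\nu_c$ in the Furry picture. Configurations consist of some of the given nuclei, and $N\leq Z$. Unless stated otherwise, constants may depend on $\alpha$ and $\bZ$. A one-body operator bounded on $L^2$ and on $H^{1/2}$ is bounded on $\cQ_N$ when it acts on one variable. This applies to the operators of the previous section and to bounded Lipschitz functions. In the free picture we use Lemma~\ref{lem:projections} with $\mu=\mu'=0$.

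Existence and decay of no-pair ground states go back to~\cite{MV,Morozov,MaSt}. We give short proofs, because we also need to move the nuclei. Let
$$\uE(N,\mu)=\min_{0\leq n\leq N}E(n,\mu)\in[-N,U_\mu].$$
We call the pair $(N,\mu)$ \emph{bound} if $N=0$ or $E(N,\mu)<\uE(N-1,\mu)$.

Suppose that $\mu=\mu_1+\dots+\mu_\ell$, where $\mu_r$ is supported in the ball $B(y_r,L/2)$, $L\geq1$, and $|y_r-y_{r'}|\geq5L$ for $r\neq r'$. Choose a smooth partition $\sum_{r=0}^\ell\chi_r^2=1$ with $|\nabla\chi_r|\leq C/L$, such that for $r\geq1$ the function $\chi_r$ equals $1$ on $B(y_r,L)$ and vanishes outside $B(y_r,2L)$. For $\tau\in\{0,\dots,\ell\}^N$ let $\chi_\tau=\prod_j\chi_{\tau_j}(x_j)$ and $N_r(\tau)=\#\{j:\tau_j=r\}$.

\begin{lemma}[Localization]\label{lem:localization}
For every admissible $\Psi$,
$$\ps{\Psi,H_{N,\mu}\Psi}\geq\sum_\tau\|\chi_\tau\Psi\|^2\sum_{r=1}^\ell\uE(N_r(\tau),\mu_r)-\frac CL\|\Psi\|_{1/2}^2,$$
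where $C$ depends on the positions only through an upper bound on $U_\mu$.
\end{lemma}

\begin{proof}
Since $H_{N,\mu}$ is of first order and $\sum_\tau\chi_\tau\nabla\chi_\tau=0$, we have exactly $H_{N,\mu}=\sum_\tau\chi_\tau H_{N,\mu}\chi_\tau$. Let
$$H_\tau=\sum_{r=1}^\ell H_{N_r(\tau),\mu_r}+\sum_{j:\,\tau_j=0}(D_0-1)_j,$$
where the $r$-th term acts on the variables with $\tau_j=r$. The difference $H_{N,\mu}-H_\tau$ is a function, bounded below by $-C/L$ on the support of $\chi_\tau$. Put $\mu_0=0$. By Lemma~\ref{lem:projections}(iii), $\chi_\tau\Psi$ differs in $\cQ_N$ by at most $C\|\Psi\|_{1/2}/L$ from $\big(\bigotimes_j\Lambda_{\mu_{\tau_j}}\big)\chi_\tau\Psi$. This vector is admissible in each group of variables, and $D_0-1\geq0$ on the range of $P_0$. On it we therefore have $H_\tau\geq\sum_r\uE(N_r(\tau),\mu_r)$. We conclude by the continuity of the forms.
\end{proof}

For $\ell=1$, $N\geq1$ and $L$ large, writing $\Theta_L=\chi_1^{\otimes N}$, we get
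\begin{multline}\label{eq:HVZ}
\ps{\Psi,H_{N,\mu}\Psi}\geq\uE(N,\mu)\|\Theta_L\Psi\|^2\\+\uE(N-1,\mu)\big(\|\Psi\|^2-\|\Theta_L\Psi\|^2\big)-\frac CL\|\Psi\|_{1/2}^2.
\end{multline}

\begin{lemma}[Ground states]\label{lem:ground}
The function $\uE(N,\mu)$ is lower semi-continuous in the positions of the nuclei. If $(N,\mu)$ is bound, then $E(N,\mu)$ has a localized minimizer.
\end{lemma}

\begin{proof}
We argue by induction on $N$, the case $N=0$ being clear. Let $\mu^n\to\mu$ and $\uE(N,\mu^n)\to\lambda$. If $\lambda\geq\uE(N-1,\mu)$ there is nothing to prove. Otherwise $\liminf\uE(N-1,\mu^n)>\lambda$ by induction, so that $E(N,\mu^n)\to\lambda$. Take normalized admissible $\Psi_n$ with energy tending to $\lambda$. They are bounded in $\cQ_N$ by~\eqref{eq:stable}, and~\eqref{eq:HVZ} gives $\limsup_n(1-\|\Theta_L\Psi_n\|^2)\leq C/L$. A subsequence thus converges to some $\Psi$, weakly in $\cQ_N$ and strongly in $L^2$.

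By Lemma~\ref{lem:projections}(i), $\Psi$ is admissible for $\mu$ and $\Psi'_n=\Lambda_{\mu^n}^{\otimes N}\Psi\to\Psi$ in $\cQ_N$. The form $q_n$ of $H_{N,\mu^n}+N$ is non-negative on $\Psi_n-\Psi_n'$, hence
$$q_n(\Psi_n,\Psi_n)\geq2\Re\, q_n(\Psi_n,\Psi_n')-q_n(\Psi_n',\Psi_n')\longrightarrow\ps{\Psi,(H_{N,\mu}+N)\Psi}.$$
We used here that $H_{N,\mu^n}\to H_{N,\mu}$ strongly from $\cQ_N$ to its dual. This shows $\lambda\geq\ps{\Psi,H_{N,\mu}\Psi}\geq\uE(N,\mu)$. For a bound pair, the constant sequence $\mu^n=\mu$ provides a minimizer $\Psi$.

For the decay we use the method of Combes and Thomas~\cite{CT}. Write $H=H_{N,\mu}-E(N,\mu)$ and $\Pi=\Lambda_\mu^{\otimes N}$. Adding a small multiple of~\eqref{eq:stable} to~\eqref{eq:HVZ} and then fixing $L$ large, we obtain
\begin{equation}\label{eq:Garding}
\ps{\Phi,H\Phi}\geq c\|\Phi\|_{1/2}^2-C\|\Theta_L\Phi\|^2
\end{equation}
for all admissible $\Phi$. Let $\omega=\exp\big(a\sum_j\min(|x_j|,s)\big)$ and $u=\omega\Psi$. Uniformly in $s$, we have $\omega H\omega^{-1}=H+O(a)$, and $\omega^{\pm1}\Pi\omega^{\mp1}=\Pi+O(a)$ on $\cQ_N$ by Lemma~\ref{lem:projections}(ii). In particular $\|u-\Pi u\|_{1/2}\leq Ca\|u\|_{1/2}$. Testing the Euler-Lagrange equation against $\Pi\omega u$ gives
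$$0=\ps{\omega^{-1}\Pi\omega u,\ \omega H\omega^{-1}u}=\ps{\Pi u,H\Pi u}+O(a)\|u\|_{1/2}^2.$$
For $a$ small, \eqref{eq:Garding} yields $\|u\|_{1/2}\leq C\|\Theta_Lu\|$, which is bounded independently of $s$. We let $s\to\infty$.
\end{proof}

Trial states will be built with the following observation.

\begin{lemma}[Antisymmetrization]\label{lem:gluing}
Let $N=N_1+N_2$. Let $\mu$ and $\Xi$ depend on a large parameter $R$, with $U_\mu$ and $\|\Xi\|_{1/2}$ bounded and $\|\Xi\|\to1$. Assume that $\Xi$ is localized, and antisymmetric in the first $N_1$ and in the last $N_2$ variables. Assume also that
$$\Lambda_\mu^{\otimes N}\Xi=\Xi+O(e^{-cR}),\qquad\Xi':=(\chi^{\otimes N_1}\otimes\chi'^{\otimes N_2})\Xi=\Xi+O(e^{-cR})$$
in $\cQ_N$, where $\chi,\chi'$ have supports at a positive distance. Then there is a normalized, admissible and localized state of energy
$$\frac{\ps{\Xi,H_{N,\mu}\Xi}}{\|\Xi\|^2}+O(e^{-cR}).$$
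\end{lemma}

\begin{proof}
Let $\mathcal A$ be $\binom N{N_1}^{1/2}$ times the projection on antisymmetric functions. Then $\mathcal A\Xi'$ is a normalized sum of permuted copies of $\Xi'$ with separated supports. Since $H_{N,\mu}$ is a differential operator, $\mathcal A\Xi'$ has the same norm and energy as $\Xi'$. The vector $\mathcal A\Lambda_\mu^{\otimes N}\Xi$ is admissible, localized by Lemma~\ref{lem:projections}(ii), and exponentially close to $\mathcal A\Xi'$. We normalize it.
\end{proof}

\begin{lemma}[Neutral and positive systems are bound]\label{lem:Zhislin}
If $\mu$ has total nuclear charge $z$ and $0\leq n<z$, then $E(n+1,\mu)<E(n,\mu)$. In particular $(N,\mu)$ is bound for all $N\leq z$.
\end{lemma}

\begin{proof}
We follow Zhislin~\cite{Zhislin}. By induction, $E(n,\mu)$ has a localized minimizer $\Psi$, of density $\rho$. Let $\phi_R=R^{-3/2}f(\cdot/R)$, where $f=\beta f$ is a smooth normalized spinor supported in $\{1<|x|<2\}$. Let $h=D_\mu-1+\alpha\rho\ast|x|^{-1}$, and let $D$ stand for $D_0$ or $D_\mu$ according to the picture. By Hardy's inequality, $(D-1)\phi_R$ and $h\phi_R$ are $O(R^{-1})$ in $L^2$. Thus
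$$\|(1-\Lambda_\mu)\phi_R\|_{1/2}\leq C\|D(1-\Lambda_\mu)\phi_R\|\leq C\|(D-1)\phi_R\|\leq C/R.$$
Since $\ps{\phi_R,(D_0-1)\phi_R}=0$, the function $\phi=\Lambda_\mu\phi_R$ satisfies
$$\ps{\phi,h\phi}=\ps{\phi_R,h\phi_R}+O(R^{-2})=-\frac{\alpha(z-n)+o(1)}R\int_{\R^3}\frac{|f|^2}{|x|}.$$
Lemma~\ref{lem:projections}(ii) with $\varphi=\kappa(R-|x|)_+$ shows that $\phi$ is exponentially small on $B(0,3R/4)$. Lemma~\ref{lem:gluing} therefore applies to $\Xi=\Psi\otimes\phi$, whose energy is $E(n,\mu)\|\phi\|^2+\ps{\phi,h\phi}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:free} and~\ref{thm:Furry}}\label{sec:proof_attraction}

\subsubsection*{Step 1. Placing two fragments next to each other}
In this step the fragments need not be neutral. Let $\Psi_r$, $r=1,2$, be normalized, localized and admissible for $(N_r,\mu_r)$, and let $H_r=H_{N_r,\mu_r}$. We rotate and translate the states together with their nuclei, without changing the notation, so that $\mu=\mu^{R,g}=\mu_1+\mu_2$. All error terms are uniform in $g$.

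In the free picture we put $\widetilde\Psi_r=\Psi_r$. In the Furry picture, choose a smooth radial function $\zeta$, equal to $1$ on $B(0,1/2)$ and supported in $B(0,3/4)$, and set
\begin{equation}\label{eq:v}
v=\zeta(\cdot/R)V_{\mu_2},\qquad F=\frac{\alpha z_2}{R^2}.
\end{equation}
For $R$ large we have $\|v\|_\infty\leq C/R$ and $\|\nabla v\|_\infty\leq CF$, with $C$ universal. We define $\widetilde\Psi_1=J^{\otimes N_1}\Psi_1$, with $J$ given by Lemma~\ref{lem:polarization} for $\mu_1$ and $v$. This state is normalized and, for some $a>0$,
\begin{equation}\label{eq:close}
\big\|e^{a\sum_j|x_j|}(\widetilde\Psi_1-\Psi_1)\big\|_{1/2}=O(R^{-2}).
\end{equation}
It lies in the range of $(P^v)^{\otimes N_1}$, and we compare $P^v$ with $P_\mu$. Let $\chi=\zeta(3\,\cdot/R)$, so that $\chi v=\chi V_{\mu_2}$. As in~\eqref{eq:intertwine},
\begin{multline*}
P_\mu-P^v=P_\mu(1-\chi)-(1-\chi)P^v\\+\frac1{2\pi}\int_\R(D_\mu+i\eta)^{-1}(i\ba\cdot\nabla\chi)(D_{\mu_1}-v+i\eta)^{-1}\,d\eta.
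\end{multline*}
We multiply on the right by $e^{-a|x|}$ and move this factor to the left until it meets $1-\chi$ or $\nabla\chi$. The conjugated operators are controlled as in Lemma~\ref{lem:projections}(ii). Hence $(P_\mu-P^v)e^{-a|x|}=O(e^{-cR})$ on $L^2$ and on $H^{1/2}$, and $P_\mu^{\otimes N_1}\widetilde\Psi_1=\widetilde\Psi_1+O(e^{-cR})$ in $\cQ_{N_1}$. We define $\widetilde\Psi_2$ symmetrically. In both pictures, Lemma~\ref{lem:gluing} applies to $\widetilde\Psi_1\otimes\widetilde\Psi_2$.

To express the interaction, let $\sigma_r=\rho_{\Psi_r}-\mu_r/\alpha$ be the charge distribution of the fragment, seen from its own center. Define $\widetilde\sigma_r$ similarly, and set
$$\cC(\sigma_1,\sigma_2)=\alpha\iint_{|x|,|y|\leq R/4}\frac{d\sigma_1(x)\,d\sigma_2(y)}{|x-y-Re|}.$$
The omitted part of the Coulomb integral is $O(e^{-cR})$, by the exponential decay and Kato's inequality. We have thus found a localized admissible state of energy
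\begin{equation}\label{eq:trial}
\sum_{r=1}^2\big\langle\widetilde\Psi_r,H_r\widetilde\Psi_r\big\rangle+\cC(\widetilde\sigma_1,\widetilde\sigma_2)+O(e^{-cR}).
\end{equation}
By~\eqref{eq:close}, this equals
\begin{equation}\label{eq:ionic}
\sum_{r=1}^2\ps{\Psi_r,H_r\Psi_r}+\frac{\alpha(z_1-N_1)(z_2-N_2)}R+O(R^{-2}).
\end{equation}

We record two facts on complex measures $\sigma_1,\sigma_2$ of total mass zero with bounded exponential moments. Taylor's formula gives
\begin{equation}\label{eq:dipole}
\cC(\sigma_1,\sigma_2)=\alpha\frac{d_1\cdot d_2-3(d_1\cdot e)(d_2\cdot e)}{R^3}+O(R^{-4}),\qquad d_r=\int x\,d\sigma_r,
\end{equation}
and the mean value property of harmonic functions gives
\begin{equation}\label{eq:Newton}
\int\cC(g_1\sigma_1,\sigma_2)\,dg_1=O(e^{-cR}).
\end{equation}
In the remaining steps $N_r=z_r$, and $\Psi_r$ is a localized minimizer for $E_r=E(z_r,\mu_r)$. It exists by Lemmas~\ref{lem:ground} and~\ref{lem:Zhislin}.

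\subsubsection*{Step 2. Proof of Theorem~\ref{thm:free}}
We correlate the two fragments as in~\cite{LT}, using projected dipole excitations. Before moving the fragments, let $X=\sum_jx_j\cdot e$ and
$$\Phi_r=P_0^{\otimes N_r}\big(X-\ps{\Psi_r,X\Psi_r}\big)\Psi_r.$$
This vector is admissible, localized and orthogonal to $\Psi_r$. We claim that it is not zero. The translation $T_s$ of all the electrons by $se$ commutes with $P_0^{\otimes N_r}$. If $\Phi_r=0$ we would get
$$0=\ps{\Psi_r,[X,T_s]\Psi_r}=N_rs\ps{\Psi_r,T_s\Psi_r},$$
which is false for small $s\neq0$. Hence $d_r=\langle\Phi_r,\sum_jx_j\Psi_r\rangle\in\C^3$ satisfies $d_r\cdot e=\|\Phi_r\|^2>0$. The rotations of a non-zero vector span $\C^3$, so that
$$k(g)=(g_1d_1)\cdot(g_2d_2)-3(g_1d_1\cdot e)(g_2d_2\cdot e)$$
does not vanish identically.

Now move the fragments and let $\Xi=\Psi_1\otimes\Psi_2+t\,\Phi_1\otimes\Phi_2$. Since $\Phi_r\perp\Psi_r$, the operators $H_r$ give no cross term and the two transition densities have mass zero. Applying~\eqref{eq:dipole} to them, we find for $t=O(R^{-3})$
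$$\ps{\Xi,(H_{Z,\mu}-E_1-E_2)\Xi}\leq\cC(\sigma_1,\sigma_2)+\frac{2\alpha}{R^3}\Re\big(\bar t\,k(g)\big)+C_0|t|^2+O(R^{-7}),$$
for some fixed $C_0>0$. We choose $t=-\alpha k(g)/(C_0R^3)$. The right side is $O(R^{-3})$ and $\|\Xi\|^2=1+O(R^{-6})$, so Lemma~\ref{lem:gluing} gives
$$E(Z,\mu^{R,g})-E_1-E_2\leq\cC(\sigma_1,\sigma_2)-\frac{\alpha^2|k(g)|^2}{C_0R^6}+O(R^{-7}).$$
We average the right side over $g$ and use~\eqref{eq:Newton}. Theorem~\ref{thm:free} follows.

\subsubsection*{Step 3. Most electrons are slow}
We turn to the Furry picture and study the first fragment. We write $N=z_1$, $\Psi=\Psi_1$, $D=D_{\mu_1}$, $V=V_{\mu_1}$ and $P=P_{\mu_1}$. Note that $\mu_1$ has mass $\alpha N\leq\nu$. From here to the end of the section, $C$ and $c$ depend \emph{only on} $\nu$, and $\delta$ stands for a quantity of the form $C\alpha^c$ which may change from line to line. We assume $\alpha\leq1$. The terms $O(\cdot)$ may still depend on the fragments, and $R$ is large depending on them.

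Let $\gamma=\sum_kn_k|\psi_k\rangle\langle\psi_k|$ be the one-particle density matrix of $\Psi$. It satisfies $0\leq\gamma\leq P$ and $\tr\gamma=N$. For a one-body operator $B$ we use the averages per electron
$$\ps{B}=\frac1N\sum_kn_k\ps{\psi_k,B\psi_k},\qquad\tn{B}_s^2=\frac1N\sum_kn_k\|B\psi_k\|_s^2.$$
Since $E(N,\mu_1)\leq E(0,\mu_1)$, we have
\begin{equation}\label{eq:negative}
\ps{D-1}+N^{-1}\ps{\Psi,W\Psi}\leq0.
\end{equation}
In particular $\ps{|D_0|}\leq C$, by Lemma~\ref{lem:projections}(i).

Let $\Gamma=D^{-1}-D_0^{-1}=D_0^{-1}VD^{-1}$. The operator $D_0^{-1}|x|^{-1/2}$ is in the Schatten class $\mathfrak S^8$. This follows from the inequality $\|f(x)h(p)\|_{\mathfrak S^q}\leq\|f\|_{L^q}\|h\|_{L^q}$ for $q\geq2$~\cite[Thm.~4.1]{Simon}, since $|x|^{-1/2}\in L^4+L^8$. By the triangle inequality over the nuclei,
$$\|D_0^{-1}\sqrt V\|_{\mathfrak S^8}^2=\|D_0^{-1}VD_0^{-1}\|_{\mathfrak S^4}\leq C\alpha N.$$
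Also $\|\sqrt VD^{-1}\|^2\leq C\alpha N$, hence $\|\Gamma\|_{\mathfrak S^8}\leq C\alpha N$. The Pauli principle gives $\|\gamma\|_{\mathfrak S^{4/3}}\leq N^{3/4}$. For any unitary $A$ we deduce
\begin{equation}\label{eq:Gamma}
\tn{\Gamma A}_0^2\leq N^{-1}\|\Gamma\|_{\mathfrak S^8}^2\|\gamma\|_{\mathfrak S^{4/3}}\leq C(\alpha N)^2N^{-1/4}\leq C\alpha^{1/4}.
\end{equation}
We insert the identity $D-1=(D-1)^2D^{-1}+(1-D_0^{-1})-\Gamma$ in~\eqref{eq:negative} and obtain
\begin{equation}\label{eq:slow}
\boxed{\ps{\frac{(D-1)^2}{D}}+\ps{1-D_0^{-1}}+\frac{\ps{\Psi,W\Psi}}N\leq\ps{\Gamma}\leq\delta.}
\end{equation}
The three terms on the left are non-negative. For $\psi\in PH^{1/2}$, Lemma~\ref{lem:projections}(i) gives
$$\|(D-1)\psi\|_{-1/2}^2\leq C\|(1-D^{-1})\psi\|_{1/2}^2\leq C\ps{\psi,(D-1)^2D^{-1}\psi}.$$
Moreover, with $m(p)=|p|/\sqrt{1+|p|^2}$, both $m(p)^2=1-D_0^{-2}$ and $(1-D_0^{-1})^2$ are at most $2(1-D_0^{-1})$. Therefore
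\begin{equation}\label{eq:slow2}
\tn{D-1}_{-1/2}+\tn{m(p)}_0+\tn{1-D_0^{-1}}_0\leq\delta.
\end{equation}

\subsubsection*{Step 4. The component in the negative continuum}
Let $A=\ba\cdot e$, a unitary matrix. We claim that the operator $K$ in~\eqref{eq:K} satisfies
\begin{equation}\label{eq:K_main}
\tn{K+\tfrac i4FA}_0\leq\delta F.
\end{equation}
With $G=(D+i\eta)^{-1}$ and $\xi=(1+i\eta)^{-1}$, we have $G^2-\xi^2=-\xi(G+\xi)G(D-1)$. Lemma~\ref{lem:resolvent} and~\eqref{eq:slow2} give $\tn{G^2-\xi^2}_0\leq\delta(1+|\eta|)^{-2}$. It follows that $\tn{K-f(D)b}_0\leq\delta F$, where
$$f(\lambda)=\frac1{2\pi}\int_\R\frac{d\eta}{(\lambda+i\eta)(1+i\eta)^2}=-\frac{\1(\lambda<0)}{(1-\lambda)^2}.$$
By~\eqref{eq:v} we have $b(x)=iFA+O\big((1+|x|)R^{-3}\big)$ on the whole of $\R^3$. Since $\Psi$ is localized, $\tn{b-iFA}_0=O(R^{-3})$, which is less than $\delta F$ for $R$ large.

Next, $|f(\lambda)+1/4|\leq C|1+\lambda^{-1}|$ for all $\lambda\neq0$. The anticommutation relations give
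$$(1+D^{-1})A=\Gamma A+A(1-D_0^{-1})+\frac{2p\cdot e}{1+|p|^2}.$$
By~\eqref{eq:Gamma} and~\eqref{eq:slow2} we get $\tn{(f(D)+1/4)A}_0\leq\delta$, and~\eqref{eq:K_main} follows.

Since $m(p)\leq1$ commutes with $A$, \eqref{eq:K_main} and~\eqref{eq:slow2} imply $\tn{m(p)K}_0\leq\delta F$. We also know that $\tn{K}_{1/2+\theta}\leq CF$. With $s=2\theta/(1+2\theta)\leq1/2$ we have $|p|\leq m(p)^{2s}|D_0|^{(1+2\theta)(1-s)}$. From~\eqref{eq:K_main} and H\"older's inequality we conclude that
\begin{equation}\label{eq:K_bounds}
\ps{K^*K}\geq\Big(\frac1{16}-\delta\Big)F^2,\qquad\ps{K^*|p|K}\leq\delta F^2.
\end{equation}

\subsubsection*{Step 5. Proof of Theorem~\ref{thm:Furry}}
Because $J$ is isometric on $PL^2$,
$$\big\langle\widetilde\Psi_1,H_1\widetilde\Psi_1\big\rangle=N\ps{J^*(D-1)J}+\sum_{j<k}\big\|w_{jk}^{1/2}J_jJ_k\Psi\big\|^2+U_{\mu_1}.$$
The operator $K$ sends $PL^2$ into the negative spectral subspace of $D$, on which $D-1\leq-2$ by~\eqref{eq:gap}. The one-body term linear in $K$ thus vanishes, and
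\begin{align}
\ps{J^*(D-1)J}-\ps{D-1}&\leq-2\ps{K^*K}+2\tn{S}_{1/2}\tn{D-1}_{-1/2}+O(R^{-6})\nonumber\\
&\leq-\Big(\frac18-\delta\Big)F^2,\label{eq:one-body}
\end{align}
by~\eqref{eq:slow2} and~\eqref{eq:K_bounds}.

For the repulsion we write $J_jJ_k=1+K_j+K_k+S_{jk}$, where $S_{jk}=S_j+S_k+(K+S)_j(K+S)_k$. Since $\ps{|D_0|}\leq C$, we have $\||p_j|^{1/2}S_{jk}\Psi\|\leq CF^2$. Expanding the square gives
\begin{multline*}
\sum_{j<k}\big\|w_{jk}^{1/2}J_jJ_k\Psi\big\|^2=\ps{\Psi,W\Psi}+\mathcal L(v)+\sum_{j<k}\big\|w_{jk}^{1/2}(K_j+K_k)\Psi\big\|^2\\
+2\Re\sum_{j<k}\ps{\Psi,w_{jk}S_{jk}\Psi}+O(R^{-6}),
\end{multline*}
where $\mathcal L(v)=2\Re\sum_{j<k}\ps{\Psi,w_{jk}(K_j+K_k)\Psi}$ is linear in $v$. We use Kato's inequality and $\alpha N\leq1$. By~\eqref{eq:K_bounds}, the third term on the right is at most
$$C\alpha N^2\ps{K^*|p|K}\leq\delta NF^2.$$
By the Cauchy-Schwarz inequality and~\eqref{eq:slow}, the fourth is at most
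$$C\ps{\Psi,W\Psi}^{1/2}(\alpha N^2F^4)^{1/2}\leq\delta NF^2.$$
Together with~\eqref{eq:one-body} this yields
\begin{equation}\label{eq:gain}
\big\langle\widetilde\Psi_1,H_1\widetilde\Psi_1\big\rangle\leq E_1+\mathcal L(v)-(1-\delta)\frac{\alpha^2z_1z_2^2}{8R^4}.
\end{equation}

Rotating the first fragment amounts to rotating $v$ in the opposite direction. The average of $\mathcal L(v)$ over $g_1$ is therefore $\mathcal L(\bar v)$, where $\bar v$ is the spherical average of $v$. Since $v$ is harmonic in $B(0,R/2)$, the gradient of $\bar v$ vanishes there. Conjugating the resolvents in~\eqref{eq:K} by $e^{a|x|}$ as in Step~1, we find that $\mathcal L(\bar v)$ is exponentially small in $R$. The second fragment is treated in the same way.

Finally, $\widetilde\sigma_r-\sigma_r$ has mass zero and exponential moments of order $R^{-2}$, by~\eqref{eq:close}. Then~\eqref{eq:dipole} shows that $\cC(\widetilde\sigma_1,\widetilde\sigma_2)=\cC(\sigma_1,\sigma_2)+O(R^{-5})$. We insert this and~\eqref{eq:gain} in~\eqref{eq:trial}, average over $g$ and use~\eqref{eq:Newton}. The result is
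$$\Delta(R)\leq-(1-\delta)\frac{\alpha^2(z_1z_2^2+z_2z_1^2)}{8R^4}+O(R^{-5}).$$
It remains to choose $\alpha_0(\nu,\eps)$ so that $\delta\leq\eps/2$.\qed

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:proof_existence}

In the Furry picture we take $\alpha_0(\nu)=\alpha_0(\nu,1/2)$.

\subsubsection*{Step 1. Separate fragments are never optimal}
Let $\mu_1,\dots,\mu_\ell$, with $\ell\geq2$, be configurations of non-empty groups forming a partition of the nuclei. We show that
\begin{equation}\label{eq:strict}
I(Z,\bZ)<\sum_{r=1}^\ell E(N_r,\mu_r)\qquad\text{whenever }\sum_{r=1}^\ell N_r\leq Z.
\end{equation}
Denote by $z_r$ the total nuclear charge of $\mu_r$. First replace $N_r$ by the smallest $n\leq N_r$ with $E(n,\mu_r)=\uE(N_r,\mu_r)$. All the pairs are now bound. As long as $\sum_rN_r<Z$, some $N_r$ is less than $z_r$, and we raise it by one. By Lemma~\ref{lem:Zhislin} the energy decreases and the pair remains bound. We may therefore assume that $\sum_rN_r=Z$ and, by Lemma~\ref{lem:ground}, that every fragment has a localized ground state.

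The net charges $z_r-N_r$ add up to zero. If they do not all vanish, two of them have opposite signs. By~\eqref{eq:ionic} these two fragments can be merged into one system, with a localized admissible state whose energy is strictly below the sum of theirs. If all the charges vanish, the same holds for any two fragments, by Theorem~\ref{thm:free} or~\ref{thm:Furry} together with Lemmas~\ref{lem:ground} and~\ref{lem:Zhislin}. We then add the other fragments one at a time. By~\eqref{eq:ionic} each interaction energy is as small as we like when the distance is large. This proves~\eqref{eq:strict}.

\subsubsection*{Step 2. Minimizing sequences}
Let $\bZ'$ be any group of the nuclei, let $N\leq Z$, and let $\mu^n$ be a minimizing sequence for $I(N,\bZ')$. Assume that $N\geq1$ and choose normalized admissible $\Psi_n$ whose energy tends to $I(N,\bZ')$. They are bounded in $\cQ_N$ by~\eqref{eq:stable}. By Kato's inequality all the electronic terms of the energy are then bounded, and so is $U_{\mu^n}$. The nuclei thus stay away from each other.

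After extracting a subsequence, the nuclei split into $\ell\geq1$ clusters whose mutual distances diverge, and which converge up to translations to configurations $\mu_1,\dots,\mu_\ell$. If the diameters of the $\mu^n$ are unbounded, the subsequence can be chosen so that $\ell\geq2$. We apply Lemma~\ref{lem:localization} with $L$ large and fixed. We let $n\to\infty$, using the lower semi-continuity in Lemma~\ref{lem:ground}, and then $L\to\infty$. This gives
\begin{equation}\label{eq:decomposition}
I(N,\bZ')\geq\sum_{r=1}^\ell E(N_r,\mu_r)\qquad\text{for some $N_r\geq0$ with }\sum_{r=1}^\ell N_r\leq N.
\end{equation}
For $N=0$ this is also true, with single nuclei as clusters.

\subsubsection*{Step 3. Conclusion}
Take $\bZ'=\bZ$ and $N=Z$. By~\eqref{eq:strict} we cannot have $\ell\geq2$ in~\eqref{eq:decomposition}. Every minimizing sequence therefore has bounded diameter, and the limit $\mu=\mu_1$ satisfies
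$$I(Z,\bZ)\geq E(N_1,\mu)\geq E(Z,\mu)$$
by Lemma~\ref{lem:Zhislin}. Thus $\mu$ is optimal, and Lemma~\ref{lem:ground} provides $\Psi$. To obtain~\eqref{eq:binding}, we apply~\eqref{eq:decomposition} to each term on its right side, and then~\eqref{eq:strict} to the collection of all the resulting fragments.\qed

\begin{thebibliography}{99}

\bibitem{AOZ} I.~Anapolitanos, M.~Olivieri and S.~Zalczer, \emph{On boundedness of isomerization paths for non- and semirelativistic molecules}, J. Funct. Anal. (2025).

\bibitem{AS} I.~Anapolitanos and I.~M. Sigal, \emph{Long-range behavior of the van der Waals force}, Comm. Pure Appl. Math. 70 (2017), 1633--1671.

\bibitem{BHHV} J.-M. Barbaroux, M.~C. Hartig, D.~Hundertmark and S.~Vugalter, \emph{Van der Waals-London interaction of atoms with pseudorelativistic kinetic energy}, Anal. PDE 15 (2022).

\bibitem{BR} G.~E. Brown and D.~G. Ravenhall, \emph{On the interaction of two electrons}, Proc. Roy. Soc. London A 208 (1951), 552--559.

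\bibitem{CT} J.-M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{ELS} M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Dirac-Coulomb operators with general charge distribution I. Distinguished extension and min-max formulas}, Ann. H. Lebesgue 4 (2021), 1421--1456.

\bibitem{EPS} W.~D. Evans, P.~Perry and H.~Siedentop, \emph{The spectrum of relativistic one-electron atoms according to Bethe and Salpeter}, Comm. Math. Phys. 178 (1996), 733--746.

\bibitem{HS} G.~Hoever and H.~Siedentop, \emph{Stability of the Brown-Ravenhall operator}, Math. Phys. Electron. J. 5 (1999), paper 6.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{Lewin} M.~Lewin, \emph{A mountain pass for reacting molecules}, Ann. Henri Poincar\'e 5 (2004), 477--521.

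\bibitem{LT} E.~H. Lieb and W.~E. Thirring, \emph{Universal nature of van der Waals forces for Coulomb systems}, Phys. Rev. A 34 (1986), 40--46.

\bibitem{LY} E.~H. Lieb and H.-T. Yau, \emph{The stability and instability of relativistic matter}, Comm. Math. Phys. 118 (1988), 177--213.

\bibitem{MaSt} O.~Matte and E.~Stockmeyer, \emph{Spectral theory of no-pair Hamiltonians}, Rev. Math. Phys. 22 (2010), 1--53.

\bibitem{MS} J.~D. Morgan III and B.~Simon, \emph{Behavior of molecular potential energy curves for large nuclear separations}, Int. J. Quantum Chem. 17 (1980), 1143--1166.

\bibitem{Morozov} S.~Morozov, \emph{Essential spectrum of multiparticle Brown-Ravenhall operators in external field}, Doc. Math. 13 (2008), 51--79.

\bibitem{MV} S.~Morozov and S.~Vugalter, \emph{Stability of atoms in the Brown-Ravenhall model}, Ann. Henri Poincar\'e 7 (2006), 661--687.

\bibitem{RW} M.~Reiher and A.~Wolf, \emph{Relativistic quantum chemistry}, Wiley-VCH, 2009.

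\bibitem{Simon} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Sneiberg} I.~Ja. \v{S}ne\u{\i}berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. 9 (1974), 214--229.

\bibitem{Sucher} J.~Sucher, \emph{Foundations of the relativistic theory of many-electron atoms}, Phys. Rev. A 22 (1980), 348--362.

\bibitem{Teller} E.~Teller, \emph{On the stability of molecules in the Thomas-Fermi theory}, Rev. Mod. Phys. 34 (1962), 627--631.

\bibitem{Tix} C.~Tix, \emph{Strict positivity of a relativistic Hamiltonian due to Brown and Ravenhall}, Bull. London Math. Soc. 30 (1998), 283--290.

\bibitem{Zhislin} G.~M. Zhislin, \emph{A study of the spectrum of the Schr\"odinger operator for a system of several particles}, Trudy Moskov. Mat. Obshch. 9 (1960), 81--120.

\end{thebibliography}

\end{document}
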